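\documentclass[leqno,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{situation}[equation]{Situation}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
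\newcommand{\cG}{\mathcal{G}}
\newcommand{\imm}{\looparrowright}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\Abs}{\lVert}{\rVert}
\DeclarePairedDelimiter{\Inner}{\langle}{\rangle}

\title{Associative submanifolds in generalised Kummer constructions\\
  via Schauder's fixed-point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  Dwivedi, Platt, and Walpuski found associative submanifolds in Joyce's generalised Kummer constructions whose volume tends to zero in the orbifold limit.
  This article derives both of their existence results from one application of Schauder's fixed-point theorem.
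  The argument needs no rate of convergence for the $G_2$--structures.
  In particular, Platt's refinement of Joyce's existence theorem is not required.
\end{abstract}

\section{Introduction}

A torsion-free $G_2$--structure $\phi$ on a closed $7$--manifold $Y$ is a calibration.
Hence each closed associative submanifold $P \imm Y$ confines the cohomology class of $\phi$ to a half-space:
\begin{equation*}
  \Inner{[\phi],[P]} = \vol(P) > 0.
\end{equation*}
Halverson and Morrison \cite[\S3]{HM} propose that conditions of this kind help to delimit the moduli space of $G_2$--structures, much as holomorphic curves delimit the K\"ahler cone.
This leads one to look for associative submanifolds which shrink as $\phi$ degenerates.
Dwivedi, Platt, and Walpuski found them in many of the families $(Y_t,\phi_t)$ that Joyce obtains by resolving flat orbifolds.
Their two existence results are \cite[Propositions 4.1 and 4.8]{DPW}.%
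\footnote{All numbers quoted from \cite{DPW} refer to the first arXiv version.}

These submanifolds are modelled on $S^1 \times \Sigma$, where $\Sigma$ is a holomorphic sphere in an ALE space.
After rescaling so that $\Sigma$ has fixed size, the circle has length $\ell \sim t^{-1}$.
The linearised equation has a two-dimensional kernel, and on its complement the inverse has norm of order $\ell$.
The proof in \cite{DPW} performs a Lyapunov--Schmidt reduction over a torus of model solutions, and then uses symmetry or a variational argument to solve the reduced equation.
The contraction underlying the reduction requires the distance $\eps$ between $\phi_t$ and its local model to be $o(t^2)$.
Joyce's theorem only gives $\eps = O(t^{1/2})$, so the proof depends on Platt's estimate $\eps = O(t^{5/2})$ \cite{Pla}.

This article proves both results (Theorem~\ref{Thm_Main}) using only that $\eps \to 0$.
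There is no reduction, no variational argument, and no Lipschitz estimate.
Three observations make this possible.
\begin{enumerate}
\item
  The inverse is large only because $\Sigma$ can drift in the two flat directions normal to the circle.
  The model equation is invariant under translations in these directions.
  In a seminorm which measures the speed of the drift, and not its extent, the linear and the quadratic estimate are both independent of $\ell$.
\item
  The error term caused by $\phi_t$ does depend on the extent of the drift, and the evident bound on its Lipschitz constant is of order $\eps\ell$.
  However, its size is $O(\eps)$ wherever $\Sigma$ drifts to.
  Schauder's theorem only asks for the size.
\item
  The hypotheses of both results, including the one proved variationally in \cite{DPW}, provide enough symmetries rotating the flat directions.
  Any such symmetry removes the kernel.
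\end{enumerate}

\begin{remark}
  The following ingredients come from earlier work.
  \begin{enumerate}
  \item
    The model submanifolds, the shape of the linearised operator, and the separate treatment of its fibrewise kernel are from \cite[Examples 3.2 and 3.12, Proposition 3.22]{DPW}.
    The linearisation in general is due to McLean \cite[\S5]{McL}.
    What is needed of these is proved below.
  \item
    The closest precedent is \cite[Remark 4.2]{DPW}, which points out that symmetry removes the kernel and shortens the proof of most of the first result.
    That shortcut leaves the factor $\ell$, and with it the need for Platt's estimate, in place.
    Gutwein \cite{Gut} uses symmetry in the same way for $G_2$--instantons.
  \item
    Applying Schauder's theorem to a H\"older ball with a weaker topology is a standard device; see \cite[Chapter 11]{GT}.
    Regarding the drift as a slow variable is in the spirit of the centre manifold theory of Kirchg\"assner \cite{Kir} and Mielke \cite{Mie}.
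    Calibrated submanifolds swept out by small spheres are also studied in \cite{DS,CL}.
  \end{enumerate}
  The contribution of this article is the combination of the three observations above.
\end{remark}

\section{Joyce's generalised Kummer construction}

Only the geometry near one resolved singularity matters below.

\begin{example}[model spaces]
  \label{Ex_Model}
  Let $X$ be a hyperk\"ahler $4$--manifold with metric $g_X$, complex structures $I_1$, $I_2$, $I_3 = I_1I_2$, and K\"ahler forms $\omega_a = g_X(I_a\cdot,\cdot)$.
  For a unit vector $e \in \R^3$ set $I_e \coloneqq \sum_a e_aI_a$.
  \begin{enumerate}
  \item
    For $t > 0$,
    \begin{equation*}
      \hat\phi_t \coloneqq \rd x_{123} - t^2 \sum_{a=1}^3 \rd x_a \wedge \omega_a
    \end{equation*}
    is a torsion-free $G_2$--structure on $\R^3 \times X$ with metric $g_{\R^3} \oplus t^2g_X$.
    The Hodge dual of $\hat\phi \coloneqq \hat\phi_1$ is
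    \begin{equation}
      \label{Eq_Psi}
      \hat\psi = \vol_X - \rd x_{23}\wedge\omega_1 - \rd x_{31}\wedge\omega_2 - \rd x_{12}\wedge\omega_3.
    \end{equation}
    These formulae keep their form if $(x_a)$ and $(\omega_a)$ are rotated by the same element of $\SO(3)$.
  \item
    A \textbf{symmetry} is a map $\sigma = \sigma' \times \sigma''$, with $\sigma' \in \SO(3)\ltimes\R^3$ and $\sigma'' \in \Isom(X)$, which preserves $\hat\phi$.
    It then preserves every $\hat\phi_t$.
    The \textbf{linear part} of $\sigma$ is that of $\sigma'$.
  \item
    Let $G < \SO(3)\ltimes\R^3$ be discrete, cocompact, and torsion-free, so that it acts freely on $\R^3$.
    If $G$ acts on $\R^3\times X$ by symmetries $g\times\rho(g)$, then $\hat\phi_t$ descends to $(\R^3\times X)/G$.
    In this case $G$ is identified with the corresponding group of symmetries.
  \end{enumerate}
\end{example}

\begin{situation}
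  \label{Sit_Kummer}
  Let $Y_0$ be a closed flat $G_2$--orbifold with resolution data \cite[Definition 2.6]{DPW}.
  Thus each component of the singular set has a neighbourhood modelled on $(\R^3\times\HH/\Gamma)/G$ with $\Gamma < \mathrm{Sp}(1)$ finite.
  For each component one is given an ALE hyperk\"ahler $4$--manifold $X$ asymptotic to $\HH/\Gamma$, and an action of $G$ as in Example~\ref{Ex_Model} asymptotic to the given one.
  For small $t>0$, gluing yields a closed $7$--manifold $Y_t$ with a closed $G_2$--structure $\tilde\phi_t$ and metric $\tilde g_t$.

  Fix one component and denote its data by $X$, $G$, and $\rho$.
  The gluing takes place far out in $X$.
  Therefore, if $U \subset X$ is open, relatively compact, and $G$--invariant, and $t$ is small, then
  \begin{equation*}
    (\R^3\times U)/G \subset Y_t
    \quad\text{and}\quad
    \tilde\phi_t = \hat\phi_t \text{ on this subset}.
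  \end{equation*}
\end{situation}

In the following, H\"older seminorms are defined by parallel transport along geodesics of length at most one.

\begin{theorem}[{Joyce \cite[Theorems A and B]{Joy1}, \cite[Theorem 2.2.1]{Joy2}}]
  \label{Thm_Joyce}
  Let $\alpha \in (0,1)$.
  For small $t$ there is a torsion-free $G_2$--structure $\phi_t$ on $Y_t$, cohomologous to $\tilde\phi_t$, such that
  \begin{equation*}
    \eps_t \coloneqq \Abs{t^{-3}(\phi_t-\tilde\phi_t)}_{C^{0,\alpha}(t^{-2}\tilde g_t)} = O(t^{1/2}).
  \end{equation*}
\end{theorem}

The H\"older form of Joyce's estimate is recorded in \cite[Proposition 4.20]{Wal}, in a weighted norm which dominates the one above.
From now on, $(\phi_t)$ denotes \emph{any} family of torsion-free $G_2$--structures with $[\phi_t] = [\tilde\phi_t]$ such that, for some fixed $\alpha \in (0,1)$,
\begin{equation}
  \label{Eq_Convergence}
  \lim_{t\to 0}\eps_t = 0.
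\end{equation}
This includes the family of Theorem~\ref{Thm_Joyce} and the family used in \cite[Theorem 2.19]{DPW}.

\begin{remark}[equivariant construction]
  \label{Rmk_Equivariant}
  Let a group $K$ act on $Y_0$, preserving the $G_2$--structure and the chosen component of the singular set.
  The $K$--equivariant form of the construction (see \cite[\S4.2]{Joy2} and \cite[Remark 2.20]{DPW}) has two further properties.
  First, $K$ acts on $Y_t$ and preserves $\phi_t$.
  Second, near the chosen component, $k \in K$ is induced by a symmetry $\sigma_k$ of $\R^3\times X$ which normalises $G$ and does not depend on $t$.
  The ordinary construction is the case $K = \{1\}$.
\end{remark}

\section{Perturbing associative cylinders}

This section contains all of the analysis.

\begin{definition}
  Let $\phi$ be a $G_2$--structure with Hodge dual $\psi$.
  An oriented immersed $3$--manifold $P$ is \textbf{associative} if $\phi|_P = \vol_P$.
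  By \cite[\S IV.1]{HL}, this holds if and only if $\phi|_P > 0$ and $(i_w\psi)|_P = 0$ for every vector $w$ along $P$.
\end{definition}

\begin{situation}
  \label{Sit_Cylinder}
  Let $X$ be a hyperk\"ahler $4$--manifold and let $\Sigma \subset X$ be an embedded $I_1$--holomorphic sphere.
  Choose $\delta > 0$ such that $\exp$ embeds the disc bundle of radius $2\delta$ in $N\Sigma$, and denote by $U$ the image of the open disc bundle of radius $\delta$.
  Identify $\R^3 = \R\times\C$ by $s = x_1$ and $z = x_2+ix_3$.
  The cylinder
  \begin{equation*}
    P \coloneqq \R\times\{0\}\times\Sigma \subset \R^3\times X
  \end{equation*}
  has normal bundle $E = \C\oplus N\Sigma$.
  The \textbf{graph} $P_u$ of a section $u = (z,v)$ of $E$ with $\abs{v} < \delta$ is the image of
  \begin{equation*}
    \iota_u(s,p) \coloneqq \bigl(s,z(s,p),\exp_p v(s,p)\bigr) \in \R^3\times U.
  \end{equation*}
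  With $\nabla$ denoting the normal connection, define the seminorm
  \begin{equation*}
    \Abs{u}_* \coloneqq \Abs{v}_{C^{0,\alpha}} + \Abs{\nabla u}_{C^{0,\alpha}}.
  \end{equation*}
  It involves $\rd z$, but not $z$.
  All constants in this section depend only on $X$, $\Sigma$, $\delta$, and $\alpha$.
\end{situation}

\begin{prop}
  \label{Prop_Cylinder}
  In Situation~\ref{Sit_Cylinder} there are $\eps_0,c > 0$ such that the following holds.
  Let $\tau$ and $\sigma$ be commuting symmetries which preserve $P$ and are of the form
  \begin{equation*}
    \tau(s,z,p) = (s+\ell,z,\tau''(p))
    \quad\text{and}\quad
    \sigma(s,z,p) = (s+a,\mu z,\sigma''(p))
  \end{equation*}
  with $\ell > 0$, $a \in \R$, $\abs{\mu} = 1$, and $\mu \neq 1$.
  Let $\phi$ be a $G_2$--structure on $\R^3\times U$ which is invariant under $\tau$ and $\sigma$ and satisfies
  \begin{equation*}
    \Abs{\phi-\hat\phi}_{C^{0,\alpha}} \leq \eps \leq \eps_0.
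  \end{equation*}
  Then there is a smooth section $u = (z,v)$ of $E$, invariant under $\tau$ and $\sigma$, such that $P_u$ is $\phi$--associative,
  \begin{equation*}
    \Abs{u}_* \leq c\eps,
    \quad\text{and}\quad
    \Abs{z}_{C^0} \leq c\eps(\ell+1).
  \end{equation*}
\end{prop}

The point is that $\eps_0$ does not depend on $\ell$.
The proof is given after three lemmas.

For a unit vector $f_0 \in T_p\Sigma$ set $f_a \coloneqq I_af_0$.
Then $(f_0,f_1)$ is a basis of $T_p\Sigma$, and $(f_2,f_3)$ is a basis of $N_p\Sigma$.
Define a section $F_\phi(u)$ of $E$ by
\begin{equation*}
  \Inner{F_\phi(u),w}
  \coloneqq
  \psi\bigl(w_u,\rd\iota_u(\del_s),\rd\iota_u(f_0),\rd\iota_u(f_1)\bigr)
  \quad\text{with}\quad
  w_u \coloneqq \tfrac{\rd}{\rd\theta}\big|_{\theta=0}\,\iota_{u+\theta w}.
\end{equation*}
This does not depend on $f_0$.
The vectors $w_u$ form a complement of $TP_u$.
Hence, if $\phi|_{P_u}$ vanishes nowhere and is used to orient $P_u$, then $P_u$ is associative if and only if $F_\phi(u) = 0$.

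The maps $\tau''$ and $\sigma''$ are $I_1$--holomorphic isometries, because $\tau$ and $\sigma$ preserve $i_{\del_s}\hat\phi = \rd x_{23} - \omega_1$.
Therefore $F_{\hat\phi}$ and $F_\phi$ commute with the action of $\tau$ and $\sigma$ on sections of $E$.

\begin{lemma}
  \label{Lem_Linearisation}
  $F_{\hat\phi}(0) = 0$, and the derivative $D$ of $F_{\hat\phi}$ at $0$ is elliptic and formally self-adjoint.
  Moreover,
  \begin{equation*}
    D = J(\del_s + A)
    \quad\text{with}\quad
    J(z,v) \coloneqq (iz,-I_1v),
  \end{equation*}
  where $A$ is a formally self-adjoint elliptic operator on $\Sigma$ whose kernel consists of the constant sections $(z,0)$.
\end{lemma}

\begin{proof}
  In the dual basis, $\vol_X = f^{0123}$ and
  \begin{equation*}
    \omega_1 = f^{01}+f^{23}, \quad
    \omega_2 = f^{02}+f^{31}, \quad
    \omega_3 = f^{03}+f^{12}.
  \end{equation*}
  By \eqref{Eq_Psi}, $\hat\psi(\cdot,\del_s,f_0,f_1) = 0$.
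  In particular, $F_{\hat\phi}(0) = 0$.
  Differentiate $\Inner{F_{\hat\phi}(\theta u),w}$ at $\theta = 0$, using that $\hat\psi$ is parallel.
  By the identity just noted, neither the variation of $w_{\theta u}$ nor the tangential part of the derivative of $u$ contributes.
  Hence
  \begin{equation*}
    \Inner{Du,w}
    =
    \hat\psi(w,\del_su,f_0,f_1)
    + \hat\psi(w,\del_s,\nabla_{f_0}u,f_1)
    + \hat\psi(w,\del_s,f_0,\nabla_{f_1}u).
  \end{equation*}
  Identify $N_p\Sigma$ with $\C$ by the basis $(f_2,f_3)$.
  For vectors $w$ and $u = (z,v)$ in $E$, \eqref{Eq_Psi} gives
  \begin{alignat*}{2}
    \hat\psi(w,u,f_0,f_1)
    &= (f^{23}-\rd x_{23})(w,u)
    &&= \Inner{w,(iz,-iv)}, \\
    \hat\psi(w,\del_s,u,f_1)
    &= -(\rd x_2\wedge f^2+\rd x_3\wedge f^3)(w,u)
    &&= \Inner{w,(-v,z)}, \\
    \hat\psi(w,\del_s,f_0,u)
    &= (\rd x_2\wedge f^3-\rd x_3\wedge f^2)(w,u)
    &&= \Inner{w,(-iv,-iz)}.
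  \end{alignat*}
  Therefore
  \begin{equation*}
    D(z,v)
    =
    \bigl(i\del_sz - (\nabla_{f_0}+i\nabla_{f_1})v,\
    -i\del_sv + (\nabla_{f_0}-i\nabla_{f_1})z\bigr).
  \end{equation*}
  The map $v \mapsto -i_v(\omega_2+i\omega_3)|_\Sigma$ is a parallel complex linear isomorphism $N\Sigma \cong \Lambda^{1,0}T^*\Sigma$ which takes $f_2$ to $f^0+if^1$.
  It turns $\nabla_{f_0}-i\nabla_{f_1}$ into $b \coloneqq 2\del\colon \Omega^0(\Sigma,\C) \to \Omega^{1,0}(\Sigma)$.
  The formal adjoint of $b$, with respect to the metric of $N\Sigma$, is $b^* = -(\nabla_{f_0}+i\nabla_{f_1})$.
  Thus
  \begin{equation*}
    D =
    \begin{pmatrix}
      i\del_s & b^* \\
      b & -i\del_s
    \end{pmatrix}
    = J(\del_s+A)
    \quad\text{with}\quad
    A =
    \begin{pmatrix}
      0 & -ib^* \\
      ib & 0
    \end{pmatrix}.
  \end{equation*}
  Both operators are formally self-adjoint, and their squares have the symbol of a Laplacian.
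  The kernel of $b$ consists of the anti-holomorphic functions, which are constant.
  The kernel of $b^*$ consists of the holomorphic $1$--forms, which vanish since $\Sigma$ is a sphere.
\end{proof}

\begin{lemma}
  \label{Lem_Remainder}
  There are $r_0 \in (0,\delta/2)$ and $c_1 > 0$ such that, if $\Abs{u}_* \leq r_0$ and $\Abs{\phi-\hat\phi}_{C^{0,\alpha}} \leq r_0$, then
  \begin{equation*}
    \Abs{F_\phi(u)-Du}_{C^{0,\alpha}}
    \leq
    c_1\bigl(\Abs{u}_*^2 + \Abs{\phi-\hat\phi}_{C^{0,\alpha}}\bigr).
  \end{equation*}
  Moreover, $\phi|_{P_u}$ vanishes nowhere, and the linearisation of $F_\phi$ at $u$ is elliptic.
\end{lemma}

\begin{proof}
  Cover $\Sigma$ by finitely many charts over which $N\Sigma$ is trivial.
  This gives coordinates $(s,z,p,v)$ on $\R^3\times U$.
  Each component of $F_\phi(u)$ is a sum of terms of the form
  \begin{equation*}
    (\text{a coefficient of $\psi$})\circ\iota_u \ \cdot\ (\text{a fixed smooth function of $p$, $v$, and $\nabla u$}).
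  \end{equation*}
  The coefficients of $\hat\psi$ depend on neither $s$ nor $z$.
  Hence $F_{\hat\phi}(u)$ is a fixed smooth function of $p$ and $y \coloneqq (v,\nabla u)$.
  This function vanishes at $y = 0$, and its linear part in $y$ is $Du$.
  By Taylor's theorem, $F_{\hat\phi}(u)-Du = q(p,y)(y,y)$ for a smooth family $q$ of bilinear maps.
  Since $C^{0,\alpha}$ is a Banach algebra,
  \begin{equation*}
    \Abs{F_{\hat\phi}(u)-Du}_{C^{0,\alpha}} \lesssim \Abs{u}_*^2.
  \end{equation*}
  The bound $\Abs{u}_* \leq r_0$ makes $\iota_u$ uniformly Lipschitz, however large $z$ is.
  Composition with $\iota_u$ is therefore uniformly bounded on $C^{0,\alpha}$.
  As $\psi$ is a smooth pointwise function of $\phi$,
  \begin{equation*}
    \Abs{F_\phi(u)-F_{\hat\phi}(u)}_{C^{0,\alpha}}
    \lesssim \Abs{\psi-\hat\psi}_{C^{0,\alpha}}
    \lesssim \Abs{\phi-\hat\phi}_{C^{0,\alpha}}.
  \end{equation*}
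  Finally, $\iota_u^*\phi$ and the symbol of the linearisation differ by $O(r_0)$ from $\hat\phi|_P$ and the symbol of $D$, respectively.
  Since $\hat\phi(\del_s,f_0,f_1) = -1$ and $D$ is elliptic, the last two assertions hold if $r_0$ is small.
\end{proof}

Denote by $\cC^{k,\alpha}$ the space of $C^{k,\alpha}$ sections of $E$ which are invariant under $\tau$ and $\sigma$.

\begin{lemma}
  \label{Lem_Linear}
  The map $D\colon \cC^{1,\alpha} \to \cC^{0,\alpha}$ is bijective.
  There is a constant $c_2 > 0$, independent of $\tau$ and $\sigma$, such that every $u = (z,v) \in \cC^{1,\alpha}$ satisfies
  \begin{equation*}
    \Abs{u}_* \leq c_2\Abs{Du}_{C^{0,\alpha}}
    \quad\text{and}\quad
    \Abs{z}_{C^0} \leq (\ell+\diam\Sigma)\Abs{u}_*.
  \end{equation*}
\end{lemma}

\begin{proof}
  The first estimate holds for every $\tau$--invariant $C^{1,\alpha}$ section $u$.
  To see this, write $u = \bar u + w$, where $\bar u(s)$ is the $L^2(\Sigma)$--orthogonal projection of $u(s)$ to $\ker A$.
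  That is, $\bar u = (\bar z,0)$ and $\bar z(s)$ is the mean of $z(s,\cdot)$.
  This projection commutes with $D$ and is bounded on $C^{0,\alpha}$.
  Since $D\bar u = J\del_s\bar u$,
  \begin{equation}
    \label{Eq_Split}
    \Abs{\bar u}_* + \Abs{Dw}_{C^{0,\alpha}} \lesssim \Abs{Du}_{C^{0,\alpha}}.
  \end{equation}
  Decompose $w(s) = w_+(s)+w_-(s)$ according to the positive and negative spectrum of $A$.
  Let $\lambda > 0$ be the least absolute value of a non-zero eigenvalue.
  The map $\tau''$ acts isometrically on $L^2(\Sigma,E)$ and commutes with $D$ and $J$, hence with $A$.
  The $C^1$ function $s \mapsto \Abs{w_\pm(s)}_{L^2}^2$ is therefore periodic.
  At a maximum, $\Inner{\del_sw_\pm,w_\pm}_{L^2} = 0$, and so
  \begin{equation*}
    \lambda\Abs{w_\pm}_{L^2}^2
    \leq \abs{\Inner{Aw_\pm,w_\pm}_{L^2}}
    = \abs{\Inner{(\del_s+A)w,w_\pm}_{L^2}}
    \leq \Abs{Dw}_{L^2}\Abs{w_\pm}_{L^2}.
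  \end{equation*}
  Consequently, $\sup_s\Abs{w(s)}_{L^2} \lesssim \Abs{Dw}_{C^0}$.
  The interior Schauder estimate \cite[Chapter 6]{Mor} reads
  \begin{equation*}
    \Abs{w}_{C^{1,\alpha}([s-1,s+1]\times\Sigma)}
    \lesssim
    \Abs{Dw}_{C^{0,\alpha}([s-2,s+2]\times\Sigma)} + \Abs{w}_{L^2([s-2,s+2]\times\Sigma)}.
  \end{equation*}
  Its constant is independent of $s$, because $D$ is translation invariant.
  Thus $\Abs{w}_* \lesssim \Abs{Dw}_{C^{0,\alpha}}$.
  Together with \eqref{Eq_Split}, this proves the first estimate.

  Now regard $D$ as a self-adjoint elliptic operator on the closed manifold $P/\tau$.
  By the first estimate, its kernel consists of the constants $(z,0)$.
  Hence $D$ is a bijection between the $L^2$--orthogonal complements of the constants in $C^{1,\alpha}$ and in $C^{0,\alpha}$.
  The symmetry $\sigma$ descends to $P/\tau$, commutes with $D$, preserves the $L^2$ inner product, and multiplies the constants by $\mu \neq 1$.
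  Therefore $\sigma$--invariant sections are orthogonal to the constants, and $D$ restricts to a bijection $\cC^{1,\alpha} \to \cC^{0,\alpha}$.
  Orthogonality to the constants means that $z$ has mean zero on $P/\tau$.
  This implies the second estimate, since $\diam(P/\tau) \leq \ell+\diam\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_Cylinder}]
  Schauder's theorem states that a continuous self-map of a non-empty compact convex subset of a Banach space has a fixed point \cite[Theorem 11.1]{GT}.
  Set $r \coloneqq 2c_1c_2\eps$.
  Choose $\eps_0 \leq r_0$ so small that $r \leq r_0$ and $2c_1c_2r \leq 1$.
  The set
  \begin{equation*}
    \cB \coloneqq \{u \in \cC^{1,\alpha} : \Abs{u}_* \leq r\}
  \end{equation*}
  is non-empty and convex.
  By Lemma~\ref{Lem_Linear} it is bounded in $C^{1,\alpha}(P/\tau)$.
  (The bound depends on $\ell$, but its value is irrelevant.)
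  It is closed under $C^1$ limits, and so it is compact in $C^1(P/\tau)$ by the Arzel\`a--Ascoli theorem.

  For $u \in \cB$ define
  \begin{equation*}
    T(u) \coloneqq D^{-1}\bigl(Du - F_\phi(u)\bigr) \in \cC^{1,\alpha}.
  \end{equation*}
  By Lemmas~\ref{Lem_Remainder} and~\ref{Lem_Linear},
  \begin{equation*}
    \Abs{T(u)}_* \leq c_1c_2(r^2+\eps) \leq r.
  \end{equation*}
  Thus $T$ maps $\cB$ to itself.
  Suppose that $u_n \to u$ in $\cB$ with respect to the $C^1$ topology.
  Then $Du_n - F_\phi(u_n) \to Du-F_\phi(u)$ uniformly.
  Every $C^1$ limit point $u' \in \cB$ of $(T(u_n))$ therefore satisfies $Du' = Du-F_\phi(u)$; that is, $u' = T(u)$.
  Since $\cB$ is compact, $T(u_n) \to T(u)$.
  Hence $T$ is continuous and has a fixed point $u$.

  The fixed point is a $C^{1,\alpha}$ solution of the first order elliptic system $F_\phi(u) = 0$.
  It is smooth by elliptic regularity (apply the Schauder estimate to difference quotients and iterate).
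  Thus $P_u$ is associative.
  The asserted bounds follow from $u \in \cB$ and Lemma~\ref{Lem_Linear}.
\end{proof}

\section{Examples}

It remains to locate rotational symmetries in the generalised Kummer construction.

\begin{situation}
  \label{Sit_Main}
  Assume Situation~\ref{Sit_Kummer}, \eqref{Eq_Convergence}, and the setting of Remark~\ref{Rmk_Equivariant}, where $K$ may be trivial.
  Denote by $\Lambda \coloneqq G\cap\R^3$ the lattice of translations, and set $H \coloneqq G/\Lambda$.
  Denote by $\cG$ the group of symmetries generated by $G$ and the $\sigma_k$ ($k \in K$).
  Let $\xi \in \Lambda$ be primitive, and let $\Sigma \subset X$ be an embedded $I_{\xi/\abs{\xi}}$--holomorphic sphere.
  Suppose that, for every $\sigma \in \cG$, the linear part of $\sigma$ maps $\xi$ to $\pm\xi$ and $\sigma''(\Sigma) = \Sigma$.

  Then $\cG$ acts on the plane $\Pi \coloneqq \R^3/\R\xi$ and on the torus $M \coloneqq \Pi/\Lambda$, and $\Pi/G = M/H$.
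  A point $\eta \in \Pi$ is a line $L_\eta \subset \R^3$.
  For small $t$ it determines an immersed submanifold
  \begin{equation*}
    Q_\eta \coloneqq (L_\eta\times\Sigma)/\Z\xi \imm Y_t,
  \end{equation*}
  oriented by $\tilde\phi_t$.
  The homology class $\beta \coloneqq [Q_\eta] \in \mathrm{H}_3(Y_t,\Z)$ does not depend on $\eta$.
  Call $\eta$ a \textbf{centre} if some element of $\cG$ acts on $\Pi$ as a non-trivial rotation about $\eta$.
\end{situation}

\begin{prop}
  \label{Prop_Centres}
  In Situation~\ref{Sit_Main}, let $\eta_1,\dots,\eta_n$ be centres with distinct images in $M/H$.
  For every sufficiently small $t$ there are $n$ associative immersions $S^1\times S^2 \imm (Y_t,\phi_t)$ with pairwise disjoint images.
  Each of them represents $\beta$ and has volume $t^2\abs{\xi}\area(\Sigma)$.
\end{prop}

\begin{proof}
  Let $\eta$ be a centre, and let $\sigma \in \cG$ rotate $\Pi$ non-trivially about $\eta$.
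  The linear part of $\sigma$ has determinant one and preserves the orientation of $\Pi$, so it fixes $\xi$.
  Thus $\sigma'$ is a rotation about $L_\eta$ followed by a translation along $L_\eta$.
  Set $\tau \coloneqq \xi\times\rho(\xi) \in G$.
  The conjugate $\sigma\tau\sigma^{-1}$ lies in $G$ and acts on $\R^3$ as translation by $\xi$.
  Hence it equals $\tau$.

  Choose oriented Euclidean coordinates in which $L_\eta$ is the $x_1$--axis and $\xi = (\abs{\xi},0,0)$.
  Let $U$ be as in Situation~\ref{Sit_Cylinder}; it is $\cG$--invariant.
  Define
  \begin{equation*}
    q_t\colon \R^3\times U \to (\R^3\times U)/G \subset Y_t
    \quad\text{by}\quad
    q_t(x,p) \coloneqq [tx,p].
  \end{equation*}
  Since $t^{-3}q_t^*\tilde\phi_t = \hat\phi$, the $G_2$--structure $\phi \coloneqq t^{-3}q_t^*\phi_t$ satisfies $\Abs{\phi-\hat\phi}_{C^{0,\alpha}} \leq \eps_t$.
  It is invariant under the conjugates $\tau_t$ and $\sigma_t$ of $\tau$ and $\sigma$ by the dilation $x \mapsto tx$.
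  These are symmetries as in Proposition~\ref{Prop_Cylinder}, with $\ell = \abs{\xi}/t$.
  As soon as $\eps_t \leq \eps_0$, that proposition provides a section $u = (z,v)$, and $q_t$ induces an associative immersion $P_u/\tau_t \imm (Y_t,\phi_t)$.

  Its domain is the mapping torus of an orientation preserving diffeomorphism of $S^2$, and hence is diffeomorphic to $S^1\times S^2$.
  The graphs of $\theta u$, for $\theta \in [0,1]$, give a homotopy to $Q_\eta$.
  Therefore the immersion represents $\beta$, and its volume is
  \begin{equation*}
    \Inner{[\phi_t],\beta} = \int_{Q_\eta}\hat\phi_t = t^2\abs{\xi}\area(\Sigma).
  \end{equation*}
  The projection $(\R^3\times U)/G \to M/H$ maps its image to within distance
  \begin{equation*}
    t\Abs{z}_{C^0} \leq c\eps_t(\abs{\xi}+t)
  \end{equation*}
  of $[\eta]$.
  This tends to zero with $t$.
  Hence the immersions obtained from $\eta_1,\dots,\eta_n$ have disjoint images if $t$ is small.
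\end{proof}

\begin{theorem}[{Dwivedi, Platt, and Walpuski \cite[Propositions 4.1 and 4.8]{DPW}}]
  \label{Thm_Main}
  In Situation~\ref{Sit_Main} the following hold for every sufficiently small $t$.
  \begin{enumerate}
  \item
    $(Y_t,\phi_t)$ contains at least $n_f$ distinct closed immersed associative submanifolds representing $\beta$, where $n_f$ is the number of singular points of the orbifold $M/H$.
  \item
    If $\xi$ is central in $G$ and $\Hom(\pi_1(M),\R)^K = 0$, then it contains at least three.
  \end{enumerate}
  These submanifolds are pairwise disjoint and have volume $t^2\abs{\xi}\area(\Sigma)$.
\end{theorem}

\begin{proof}
  By Proposition~\ref{Prop_Centres} it suffices to count centres.

  Suppose that $\eta \in \Pi$ lies over a singular point of $M/H$.
  Then some $g \in G\setminus\Lambda$ preserves $L_\eta$.
  Since $g$ has no fixed point in $\R^3$, it does not reverse $L_\eta$.
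  Its linear part is therefore a non-trivial rotation about $\xi$, and $\eta$ is a centre.
  This proves (1).

  To prove (2), suppose first that $H$ is non-trivial.
  As $\xi$ is central, the linear part of every non-trivial element of $H$ is a non-trivial rotation of $\Pi$.
  Such an element has a fixed point in $M$, so $n_f \geq 1$.
  Denote by $m_j \geq 2$ the orders of the isotropy groups at the singular points.
  By the Riemann--Hurwitz formula, the closed oriented surface underlying $M/H$ has Euler characteristic
  \begin{equation*}
    \sum_{j=1}^{n_f}\Bigl(1-\frac{1}{m_j}\Bigr) > 0.
  \end{equation*}
  This number must be $2$.
  Hence $n_f \geq 3$, and (1) applies.

  Suppose now that $H$ is trivial.
  The linear parts of $\cG$ act on $\Pi$ through a subgroup of $\mathrm{O}(2)$ which preserves a lattice.
  By hypothesis, this subgroup fixes no non-zero element of $\Pi^* = \Hom(\pi_1(M),\R)$.
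  A subgroup of $\mathrm{O}(2)$ without non-trivial rotations contains at most one reflection, and so it does fix such an element.
  Hence the subgroup contains a non-trivial rotation, necessarily of order $2$, $3$, $4$, or $6$.
  Passing to a power gives $\sigma \in \cG$ whose linear part acts on $\Pi$ as a rotation $R$ of order $2$ or $3$.
  The number of fixed points of $\sigma$ in $M$ is $\det(1-R)$, which is $4$ or $3$.
  If $\eta$ lies over one of them, then the composition of $\sigma$ with a suitable element of $\Lambda$ rotates $\Pi$ about $\eta$.
  Thus there are at least three centres with distinct images in $M = M/H$.
\end{proof}

\begin{remark}
  Part (1) with $K = \{1\}$ contains \cite[Proposition 4.1]{DPW}, and part (2) contains \cite[Proposition 4.8]{DPW}.
  Both of these also assume that $\rho(\xi)|_\Sigma$ is the identity, and the former assumes that $\xi$ is central.
  Neither assumption was needed for the respective part above.
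  The general perturbation result for Morse--Bott families \cite[Proposition 3.18]{DPW} is bypassed, not reproved.
  Schauder's theorem gives no uniqueness, but none is asserted in the two existence results.
\end{remark}

\begin{remark}
  As in \cite{DPW}, the immersions may be multiple covers.
  The stabiliser $G_\eta < G$ of $L_\eta$ is infinite cyclic and contains $\Z\xi$, with index $m$ say.
  For small $t$ the associative cylinder near $L_\eta\times\Sigma$ is disjoint from its translates by $G\setminus G_\eta$.
  If $m = 1$, then the immersion is an embedding.
  If $m > 1$ and $\sigma$ is chosen to generate $G_\eta$, then it is an $m$--fold cover of an embedded associative submanifold.
\end{remark}

The examples in \cite[\S4]{DPW} use the analysis only through the two existence results, so Theorem~\ref{Thm_Main} applies to them in the same way.
Two of them serve as illustrations.

\begin{example}
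  The orbifolds in \cite[Examples 4, 5, 6]{Joy2} have singular components of the following type; see \cite[Example 4.3]{DPW}.
  The transverse model is $\C^2/\{\pm1\}$.
  The group $G$ is generated by $\Z^3$, acting trivially on $\C^2$, and by
  \begin{equation*}
    (x_1,x_2,x_3) \mapsto (x_1+\tfrac12,-x_2,-x_3),
  \end{equation*}
  acting on $\C^2$ as $\diag(1,-1)$.
  Let $X$ be the Eguchi--Hanson space for which $(X,I_1)$ is the blow-up of $\C^2/\{\pm1\}$, and let $\Sigma$ be the exceptional sphere.
  The action of $\mathrm{U}(2)$ lifts to an isometric action on $X$ which preserves $\Sigma$.
  For $\xi = (1,0,0)$ the orbifold $M/H = T^2/\{\pm1\}$ has four singular points.
  Each such component therefore contributes four associative submanifolds whose volume tends to zero.
\end{example}

\begin{example}
  In \cite[Example 4.9]{DPW} the orbifold of \cite[Example 3]{Joy2} is resolved equivariantly with respect to $K = \Z/2\Z$.
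  At four of its singular components, $G = \Z^3$, the space $X$ and the sphere $\Sigma$ can be chosen as above, and $K$ acts on $\R^3$ by $\diag(1,-1,-1)$.
  For $\xi = (1,0,0)$ the four half-lattice points of $M$ come from centres.
  Proposition~\ref{Prop_Centres} yields sixteen disjoint embedded associative submanifolds, where the variational argument guarantees twelve.
\end{example}

\end{document}
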